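\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Inf}{\operatorname{Inf}}

\begin{document}

\title{A short proof that the directed landscape is a black noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Himwich and Parekh that the directed landscape is a black noise. The argument resamples Brownian last passage percolation in one small space-time box at a time. An elementary inequality for arrays of independent random variables bounds the linear part of an observable by the sum of the squared influences of the boxes, and the KPZ exponents force this sum to vanish. Every fact that we need about the landscape comes from the paper which constructed it. We use no mixing estimate, no Brownian comparison for the Airy process, and no analysis of near-maximizers.
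\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Preface}
The directed landscape of Dauvergne, Ortmann, and Vir\'ag \cite{dov} is the scaling limit of the integrable models of last passage percolation (LPP), and it is expected to describe the whole Kardar--Parisi--Zhang (KPZ) universality class. Like the models which converge to it, it has independent increments in time. Those models are driven by a white noise, but Himwich and Parekh \cite{HP} proved that no white noise survives in the limit: the landscape is a \emph{black noise} in the sense of Tsirelson and Vershik \cite{TV}. They deduced that it decouples from the microscopic environment, and that it is not the adapted solution of an equation driven by white noise.

Their proof rests on fine information about the Airy process near its maximum. The conclusion, on the other hand, is qualitative, which suggests the following question.

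\begin{q}\label{q:1}
Can the black noise property be read off from the exponents $1/3$ and $2/3$, which govern passage times and geodesics, without studying the local structure of the Airy process?
\end{q}

We show that it can. Besides these two exponents, our proof uses the symmetries of the landscape and the fact that it is a limit of LPP in an independent environment.

\subsection{Background and Results}

\subsubsection{Black noise}
A \emph{noise} is a probability space $(\Omega,\cF,\P)$ with sub-$\sigma$-algebras $(\cF_{s,t})_{s<t}$ which together generate $\cF$. For $r<s<t$, the $\sigma$-algebras $\cF_{r,s}$ and $\cF_{s,t}$ are required to be independent and to generate $\cF_{r,t}$. One also requires a group of measure-preserving maps which shifts the indices. We refer to \cite{Tsir} for the general theory.

\begin{defn}\label{d:bn}
An integrable random variable $X$ is \emph{linear} if, for all $r<s<t$,
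\[
\E[X|\cF_{r,t}]=\E[X|\cF_{r,s}]+\E[X|\cF_{s,t}]\qquad\text{almost surely.}
\]
A noise is \emph{black} if every linear random variable vanishes almost surely.
\end{defn}

\subsubsection{The directed landscape}
Let $\R^4_\uparrow=\{(x,s;y,t)\in\R^4:s<t\}$. For $u=(x,s;y,t)$ we call $s$ and $t$ the \emph{times} of $u$, and we write $u+h=(x+h,s;y+h,t)$ for its spatial translate.

\begin{defn}[\cite{dov}, Definition 1.4]
The \emph{directed landscape} is the random continuous function $\cL:\R^4_\uparrow\to\R$ whose increments $\cL(\cdot,s;\cdot,t)$ over disjoint time intervals are independent Airy sheets of scale $(t-s)^{1/3}$, and which satisfies
\begin{equation}\label{e:comp}
\cL(x,r;y,t)=\max_{z\in\R}\big(\cL(x,r;z,s)+\cL(z,s;y,t)\big),\qquad r<s<t.
\end{equation}
\end{defn}

The definition of the Airy sheet will play no role. The law of $\cL$ is invariant under translations of space and of time, and under the rescalings $\cL\mapsto c\,\cL(c^{-2}x,c^{-3}s;c^{-2}y,c^{-3}t)$ for $c>0$ \cite[Lemma 10.2]{dov}. Let $\cF_{s,t}$ be generated by the values $\cL(u)$ for which both times of $u$ lie in $[s,t]$, and let $\cF$ be generated by $\cL$. Together with the time shifts, these $\sigma$-algebras form a noise. Our goal is the following result.

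\begin{thm}[Himwich and Parekh \cite{HP}]\label{t:main}
The noise of the directed landscape is black.
\end{thm}

The proof in \cite{HP} shows that $\Var(\E[F|\cF_{a,b}])\le C(b-a)^{1+\varrho}$ for every $\varrho<1/15$, when $F$ is a product of values of $\cL(\cdot,0;\cdot,1)$ and $[a,b]$ stays away from $0$ and $1$. It combines a spatial mixing theorem, localization estimates for maximizers, the Brownian comparison of \cite{Dau2}, and estimates on Bessel processes. Ganguly, Ginsburg, and Himwich \cite{GGH} have since obtained the stronger result that the landscape is a two-dimensional black noise. Their key estimate concerns the influence of spatially thin strips, and Brownian comparison is again one of their main tools. We prove Theorem \ref{t:main} in full, but we do not recover the variance bound or the mixing theorem of \cite{HP}, or the two-dimensional statement.

The idea that a small sum of squared influences forces sensitivity to noise is due to Benjamini, Kalai, and Schramm \cite{BKS99}, and Tsirelson \cite{Tsir} carried it over to scaling limits. Caravenna and Donadini \cite{CD} extended the criterion beyond Boolean functions. Ahlberg, Hillairet, and Toropova \cite{AHT} used a version of it to show that passage times in geometric LPP are noise sensitive. These last two results concern perturbations of individual microscopic variables, whereas we need to treat a whole box as one variable. Proposition \ref{p:array} is an inequality of the same family which allows this. We borrow two further devices. Averaging over translations to make influences small goes back to \cite{BKS03}. Joint limits of LPP in environments which agree on a region are used in \cite{Dau1} and \cite{HP}.

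We now describe the proof informally. Cut space-time into boxes of duration $\epsilon$ and width $\epsilon^{2/3}$. About $\epsilon^{-5/3}$ of them are relevant to a given passage time.
\begin{enumerate}
\item \emph{Influences are small in $L^p$ for $p$ near $1$.} Resampling a box changes a passage time by about $\epsilon^{1/3}$ at most. It can only lower the passage time if the geodesic visits the box, which has probability about $\epsilon^{2/3}$. The sum of the squared $L^p$ norms of these changes is therefore about
\[
\epsilon^{-5/3}\big(\epsilon^{1/3}\epsilon^{2/(3p)}\big)^2=\epsilon^{4/(3p)-1}.
\]
This diverges for $p=2$, but it tends to zero for $p<4/3$.
\item \emph{Linear random variables can be tested against $L^p$.} The part of a linear random variable which belongs to one box is a sum of independent contributions from much thinner time slices. If these contributions are small, its $L^6$ norm is comparable to its $L^2$ norm. By duality, we may then measure influences in $L^{6/5}$, and $6/5<4/3$.
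\end{enumerate}

\subsection{Notation}
We write $\|\cdot\|_p$ for the $L^p(\P)$ norm, and $\Var Z=\E|Z-\E Z|^2$ for complex $Z$. Deterministic constants are denoted by $C$ and may change between lines, while $\mathfrak B$ and $\mathfrak C$ are random constants. A \emph{dyadic interval} has the form $[j2^{-m},(j+1)2^{-m}]$ with $0\le j<2^m$. For $\epsilon\le1/4$, the notation $a\lesssim b$ means $a\le C\log^C(1/\epsilon)\,b$, where $C$ depends only on the observable $F$ or the point $u$ under discussion.

\subsection{Structure of the Paper}
Section \ref{s:reduce} reduces Theorem \ref{t:main} to a statement about a convenient class of observables. Section \ref{s:array} proves the influence inequality, and Section \ref{s:lpp} bounds the influences in Brownian LPP. We combine the two in Section \ref{s:proof}.

\section{Reducing the theorem to averaged observables}\label{s:reduce}

Abbreviate $\cF^m_j=\cF_{j2^{-m},(j+1)2^{-m}}$. For a real or complex $F\in L^2$, define
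\[
V_m(F)=\sum_{j=0}^{2^m-1}\Var\big(\E[F|\cF^m_j]\big).
\]
By independence, the variables $\E[F|\cF^m_j]-\E F$ are the projections of $F$ onto mutually orthogonal subspaces. Hence $V_m^{1/2}$ is a seminorm, and $V_m(F)^{1/2}\le\|F\|_2$.

\begin{defn}\label{d:avg}
An \emph{averaged observable} is a random variable of the form
\begin{equation}\label{e:avg}
F=\frac1\eta\int_0^\eta\Phi\big(\cL(u_1+h),\dots,\cL(u_d+h)\big)\,dh,
\end{equation}
where $\eta\in(0,1]$, the function $\Phi:\R^d\to\R$ is bounded and Lipschitz, and the times of $u_1,\dots,u_d\in\R^4_\uparrow$ are dyadic rationals in $(0,1)$.
\end{defn}

The next statement is a form of Tsirelson's variance criterion \cite{Tsir}. We include a proof, which also covers linear random variables that are not square integrable.

\begin{prop}\label{p:reduce}
If $V_m(F)\to0$ as $m\to\infty$ for every averaged observable $F$, then Theorem \ref{t:main} holds.
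\end{prop}

\begin{proof}
Since $\cL$ is continuous, the variables $\Phi(\cL(u_1),\dots,\cL(u_d))$, with $\Phi$ and $u_i$ as above, are dense in the real space $L^2(\cF_{0,1})$. Each of them is the $L^2$ limit of \eqref{e:avg} as $\eta\to0$. The seminorm bound then gives $V_m(G)\to0$ for every real or complex $G\in L^2(\cF_{0,1})$.

Let $X$ be linear. Taking expectations in Definition \ref{d:bn} shows that $\E X=0$. The variable $Y=\E[X|\cF_{0,1}]$ is the sum of the independent variables $Y_j=\E[X|\cF^m_j]$. Fix $\lambda\in\R$, and put $\varphi_j=\E e^{i\lambda Y_j}$ and $\varphi=\E e^{i\lambda Y}=\prod_j\varphi_j$. Then $\E[e^{i\lambda Y}|\cF^m_j]=e^{i\lambda Y_j}\prod_{k\ne j}\varphi_k$, so
\[
V_m(e^{i\lambda Y})=\sum_j(1-|\varphi_j|^2)\prod_{k\neq j}|\varphi_k|^2\ \ge\ |\varphi|^2\sum_j(1-|\varphi_j|^2)\ \ge\ |\varphi|^2(1-|\varphi|^2).
\]
Letting $m\to\infty$, we find that $|\varphi|\in\{0,1\}$ for every $\lambda$. By continuity in $\lambda$, we have $|\varphi|\equiv1$. Thus $Y$ is almost surely constant, and so $Y=0$.

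Time shifts and rescalings of $\cL$ preserve $\P$ and send linear variables to linear variables. It follows that $\E[X|\cF_{-T,T}]=0$ for every $T>0$, and $X=0$ by martingale convergence.
\end{proof}

\section{An influence inequality for independent arrays}\label{s:array}

This section does not involve the landscape. Let $(\omega_{j,k})$ be a finite rectangular array of independent random elements, which we call \emph{cells}. Denote its $j$th row by $R_j$. Suppose that the rows are partitioned into groups called \emph{bands}. A \emph{box} is the intersection of a band with a column.

Let $H$ be a bounded real function of the array. For a set $A$ of cells, let $H^A$ be the value of $H$ after the cells in $A$ are replaced by independent copies. The \emph{$L^p$ influence} of $A$ is
\[
\Inf_p(H;A)=\|H-H^A\|_p .
\]
We will use Rosenthal's inequality \cite[Theorem 3]{Ros}: there is a universal $C$ such that independent centered random variables $\xi_j$ satisfy
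\begin{equation}\label{e:ros}
\Big\|\sum_j\xi_j\Big\|_6\le C\Big(\sum_j\|\xi_j\|_2^2\Big)^{1/2}+C\Big(\sum_j\|\xi_j\|_6^6\Big)^{1/6}.
\end{equation}

\begin{prop}[The influence inequality]\label{p:array}
Let $N$ be the number of boxes. There is a universal constant $C$ such that
\[
\sum_j\Var\big(\E[H|R_j]\big)\le C\sum_{\text{boxes }B}\Inf_{6/5}(H;B)^2+CN\Big(\sum_j\Inf_6(H;R_j)^6\Big)^{1/3}.
\]
\end{prop}

\begin{proof}
Put $\Lambda=(\sum_j\Inf_6(H;R_j)^6)^{1/6}$ and $f_j=\E[H|R_j]-\E H$. Since $f_j=\E[H-H^{R_j}|R_j]$, we have $\|f_j\|_6\le\Inf_6(H;R_j)$. Revealing row $j$ one cell at a time writes $f_j$ as the sum over $k$ of the martingale differences
\[
d_{j,k}=\E[f_j|\omega_{j,1},\dots,\omega_{j,k}]-\E[f_j|\omega_{j,1},\dots,\omega_{j,k-1}].
\]
For a box $B$, define
\[
D_B=\sum_{(j,k)\in B}d_{j,k},\qquad \nu_B=\sum_{(j,k)\in B}\|d_{j,k}\|_2^2 .
\]
By orthogonality of martingale differences, the left side of the desired inequality is $\sum_B\nu_B$.

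The terms of $D_B$ are centered, and they are independent because they depend on different rows. They also satisfy $\|d_{j,k}\|_6\le2\|f_j\|_6$. Hence \eqref{e:ros} gives $\|D_B\|_6\le C(\nu_B^{1/2}+\Lambda)$.

Now let $(j,k)\in B$. Since $d_{j,k}$ is a centered function of $R_j$, we have $\E[Hd_{j,k}]=\E[f_jd_{j,k}]=\|d_{j,k}\|_2^2$. On the other hand $\E[H^Bd_{j,k}]=0$, because $H^B$ does not involve $\omega_{j,k}$, and $d_{j,k}$ integrates to zero in that variable. Summing over the box and applying H\"older's inequality, we obtain
\[
\nu_B=\E\big[(H-H^B)D_B\big]\le C\Inf_{6/5}(H;B)\,\big(\nu_B^{1/2}+\Lambda\big).
\]
By the arithmetic-geometric mean inequality, this implies $\nu_B\le C\Inf_{6/5}(H;B)^2+C\Lambda^2$. It remains to sum over $B$.
\end{proof}

\section{Estimates on influences in Brownian last passage percolation}\label{s:lpp}

Let $(W_\ell)_{\ell\in\mathbb Z}$ be independent two-sided standard Brownian motions, one for each \emph{line} $\ell$. A \emph{path} from $(r,\ell)$ to $(r',\ell')$ is a sequence $r=r_\ell\le\dots\le r_{\ell'+1}=r'$. Its \emph{weight} is $\sum_{i=\ell}^{\ell'}(W_i(r_{i+1})-W_i(r_i))$. For $u=(x,s;y,t)$, let $M_n(u)$ be the largest weight of a path from $(s+2xn^{-1/3},\lfloor sn\rfloor)$ to $(t+2yn^{-1/3},\lfloor tn\rfloor)$, and set
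\[
\cL_n(u)=n^{1/6}\big(M_n(u)-2(t-s)n^{1/2}-2(y-x)n^{1/6}\big).
\]
On any compact subset of $\R^4_\uparrow$, this is defined for all large $n$. We place the point $r$ of line $\ell$ at the space-time location
\begin{equation}\label{e:embed}
\big(\tfrac12n^{1/3}(r-\ell/n),\ \ell/n\big).
\end{equation}
Let $\Gamma_n(u)\subset\R^2$ be the image under \eqref{e:embed} of the nondegenerate segments $[r_i,r_{i+1}]\times\{i\}$ of a maximizing path.

A \emph{geodesic} of $\cL$ for $u$ is a continuous function $\Pi:[s,t]\to\R$ with $\Pi(s)=x$ and $\Pi(t)=y$, such that $\cL(u)=\sum_i\cL(\Pi(t_{i-1}),t_{i-1};\Pi(t_i),t_i)$ for every partition $(t_i)$ of $[s,t]$. The following theorem collects the results of \cite{dov} that we need. Our lines are numbered in the opposite direction to theirs.

\begin{thm}[\cite{dov}]\label{t:dov}
Fix $u\in\R^4_\uparrow$ with times in $[0,1]$.
\begin{enumerate}
\item \textup{(Corollary 10.7.)} There is a random constant $\mathfrak C$, with all moments finite, such that for all $v=(z,a;z',a+\epsilon)\in\R^4_\uparrow$,
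\[
\Big|\cL(v)+\frac{(z-z')^2}{\epsilon}\Big|\le\mathfrak C\,\epsilon^{1/3}\log^{4/3}\Big(\frac{2(\|v\|+2)}{\epsilon}\Big)\log^{2/3}(\|v\|+2).
\]
\item \textup{(Theorem 1.7.)} Almost surely there is a unique geodesic $\Pi_u$ for $u$. There is a random constant $\mathfrak B$, with $\E e^{c\mathfrak B^3}<\infty$ for some $c>0$, such that for all distinct $a,b$ in its domain,
\[
|\Pi_u(a)-\Pi_u(b)|\le\mathfrak B\,|a-b|^{2/3}\log^{1/3}(2/|a-b|).
\]
\item \textup{(Theorems 1.5 and 1.8.)} The $\cL_n$ can be coupled with $\cL$ so that, in probability, $\cL_n\to\cL$ uniformly on compact sets and $\Gamma_n(u)$ converges to the graph $\{(\Pi_u(a),a)\}$ in the Hausdorff metric.
\end{enumerate}
\end{thm}

Theorem 1.8 of \cite{dov} is phrased as uniform convergence of the first coordinate in \eqref{e:embed} along the maximizing path. The form above follows, since the second coordinate differs from $r$ by $2n^{-1/3}$ times the first.

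Let $A=J\times[a,a+\epsilon)$, where $J\subset\R$ is a possibly unbounded interval. To \emph{resample} $A$ is to replace the increments of the $W_\ell$ at locations in $A$ by those of independent copies. We mark the resampled quantities with a superscript $A$, and define $\Inf_p$ as in Section \ref{s:array}. The original and resampled environments form an exchangeable pair. We write $\Pi_u(I)$ for the set of values that $\Pi_u$ takes at times in $I$.

\begin{lemm}[Resampling one passage time]\label{l:one}
Let the times of $u=(x,s;y,t)$ be dyadic rationals in $(0,1)$. Let $I=[a,a+\epsilon]$ be a dyadic interval, so short that $s$ and $t$ are multiples of $\epsilon$ and $\epsilon\le1/4$, and let $A=J\times[a,a+\epsilon)$. Then, uniformly over $I$, $J$, $h\in[0,1]$ and $p\in[1,6]$,
\[
\limsup_{n\to\infty}\big\|1\wedge|\cL_n(u+h)-\cL^A_n(u+h)|\big\|_p\lesssim\epsilon^{1/3}\,\P\big(\Pi_u(I)+h\text{ meets }\overline J\big)^{\frac1p-\frac1{30}}.
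\]
\end{lemm}

\begin{proof}
Put $w=u+h$. By exchangeability, at the cost of a factor $2^{1/p}$ we may replace the absolute value by the positive part. Pass to a subsequence which attains the resulting limit superior. Let $Q\subset\R^4_\uparrow$ be a countable dense set containing $w$. Each coordinate of the triple $(\cL_n|_Q,\cL_n^A|_Q,\Gamma_n(w))$ converges in law by Theorem \ref{t:dov}(3), so the triple converges in law along a further subsequence. The limit consists of two directed landscapes $\cL$ and $\cL'$, extended from $Q$ by continuity, and the graph of the geodesic $\Pi$ of $\cL$ for $w$. It suffices to bound $\|(\cL(w)-\cL'(w))_+\|_p$. Almost surely, the following two properties hold.
\begin{enumerate}
\item[(a)] \emph{$\cL(v)=\cL'(v)$ for every $v$ whose open time interval is disjoint from $I$.} Indeed, if $v\in Q$ and its closed time interval is disjoint from $I$, then $\cL_n(v)=\cL_n^A(v)$ for large $n$. The general case follows by continuity.
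\item[(b)] \emph{If $\cL(w)>\cL'(w)$, then $\Pi(I)$ meets $\overline J$.} Indeed, a path which avoids $A$ keeps its weight after resampling. The event that $\cL_n(w)>\cL_n^A(w)$ and $\Gamma_n(w)\cap\overline A=\emptyset$ is therefore empty. This is an open condition on the triple, so it has probability zero in the limit by the portmanteau theorem.
\end{enumerate}

If $I$ is disjoint from $(s,t)$, then $\cL(w)=\cL'(w)$ by (a), and we are done. Otherwise $I\subset[s,t]$. Cut $\Pi$ at the two ends of $I$, and let $v=(\Pi(a),a;\Pi(a+\epsilon),a+\epsilon)$ be the middle piece. The values of $\cL$ on the pieces add up to $\cL(w)$, since $\Pi$ is a geodesic. The values of $\cL'$ on the pieces add up to at most $\cL'(w)$, by \eqref{e:comp}. On the outer pieces, if there are any, the two landscapes agree by (a). Combining this with (b) gives
\[
(\cL(w)-\cL'(w))_+\le|\cL(v)-\cL'(v)|\,\mathbf 1_{\{\Pi(I)\text{ meets }\overline J\}}.
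\]
Apply Theorem \ref{t:dov}(1) to both landscapes at $v$, and note that the two parabolic terms cancel. The path $\Pi$ has the law of $\Pi_u+h$, so all moments of $\|v\|$ are bounded uniformly in $I$ and $h$ by Theorem \ref{t:dov}(2). Thus $\|\cL(v)-\cL'(v)\|_{30}\lesssim\epsilon^{1/3}$, and H\"older's inequality completes the proof.
\end{proof}

Given an averaged observable $F$, let $F_n$ be defined by \eqref{e:avg} with $\cL_n$ in place of $\cL$. The integral over $h$ is used in the next proof: it spreads out the geodesics, so that we need no information about their distribution on small scales.

\begin{prop}[Influences of strips and boxes]\label{p:inf}
Let $F$ be an averaged observable, and let $I=[a,a+\epsilon]$ be a dyadic interval with $\epsilon$ sufficiently small in terms of $F$. Then
\begin{equation}\label{e:strip}
\limsup_{n\to\infty}\Inf_6\big(F_n;\R\times[a,a+\epsilon)\big)\lesssim\epsilon^{1/3}.
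\end{equation}
If $J$ is an interval which either has length at most $\epsilon^{2/3}$ or lies in $\{z:|z|\ge\log(1/\epsilon)\}$, then
\begin{equation}\label{e:box}
\limsup_{n\to\infty}\Inf_{6/5}\big(F_n;J\times[a,a+\epsilon)\big)\lesssim\epsilon^{13/15}.
\end{equation}
\end{prop}

\begin{proof}
Since $\Phi$ is bounded and Lipschitz, $|\Phi(\vec z\,)-\Phi(\vec z\,')|\le C\sum_i(1\wedge|z_i-z_i'|)$. We apply Minkowski's inequality, Fatou's lemma for bounded integrands, Lemma \ref{l:one}, and Jensen's inequality, in this order. For any interval $J$ and any $p\in[1,6]$, they give
\[
\limsup_{n\to\infty}\Inf_p\big(F_n;J\times[a,a+\epsilon)\big)\lesssim\epsilon^{1/3}\sum_{i=1}^dP_i^{\frac1p-\frac1{30}},\qquad
P_i=\frac1\eta\int_0^\eta\P\big(\Pi_{u_i}(I)+h\text{ meets }\overline J\big)\,dh.
\]
The bound $P_i\le1$ proves \eqref{e:strip}. For \eqref{e:box}, it suffices to show that $P_i\lesssim\epsilon^{2/3}$, because $\frac13+\frac23(\frac56-\frac1{30})=\frac{13}{15}$.

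Suppose first that $|J|\le\epsilon^{2/3}$. The set of $h\in\R$ for which $\Pi_{u_i}(I)+h$ meets $\overline J$ has Lebesgue measure at most $|J|+\operatorname{diam}\Pi_{u_i}(I)$. By Fubini's theorem and Theorem \ref{t:dov}(2),
\[
P_i\le\eta^{-1}\big(|J|+\E\operatorname{diam}\Pi_{u_i}(I)\big)\lesssim\epsilon^{2/3}.
\]
In the other case, $P_i\le\P(\sup|\Pi_{u_i}|+1\ge\log(1/\epsilon))$. Theorem \ref{t:dov}(2) shows that $\E\exp(\sup|\Pi_{u_i}|)$ is finite, so $P_i\le C\epsilon$ by Markov's inequality.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix an averaged observable $F$. By Proposition \ref{p:reduce}, it is enough to show that $V_m(F)\to0$. We proceed in two steps.

\medskip\noindent
\textbf{Step 1.} We first pass to the prelimit. Let $R_j$ denote the Brownian increments located in the strip $\R\times[j2^{-m},(j+1)2^{-m})$. We claim that
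\begin{equation}\label{e:lsc}
\Var\big(\E[F|\cF_j^m]\big)\le\liminf_{n\to\infty}\Var\big(\E[F_n|R_j]\big).
\end{equation}
Let $G$ be a bounded continuous function of finitely many values $\cL(v)$, all with times in the open interval $(j2^{-m},(j+1)2^{-m})$. Let $G_n$ be the same function of $\cL_n$. For large $n$ it depends only on $R_j$, so expanding $\Var(\E[F_n|R_j]-G_n)\ge0$ gives
\[
2\Cov(F_n,G_n)-\Var G_n\le\Var\big(\E[F_n|R_j]\big).
\]
By Theorem \ref{t:dov}(3) and bounded convergence, the left side tends to $2\Cov(F,G)-\Var G$. Such variables $G$ are dense in $L^2(\cF^m_j)$, by continuity of $\cL$. Letting $G\to\E[F|\cF^m_j]$ proves \eqref{e:lsc}.

\medskip\noindent
\textbf{Step 2.} We now apply the influence inequality. Let $\epsilon$ be a small negative power of $2$, and take $m$ with $2^{-m}\le\epsilon$. Partition $\R$ into the two half-lines outside $[-\log(1/\epsilon),\log(1/\epsilon))$ and $\lceil2\epsilon^{-2/3}\log(1/\epsilon)\rceil$ intervals of length at most $\epsilon^{2/3}$. Call these pieces $J_k$. For $0\le j<2^m$, let the cell $\omega_{j,k}$ consist of the Brownian increments located in $J_k\times[j2^{-m},(j+1)2^{-m})$. The cells are independent, the rows of the array are the $R_j$, and $F_n$ is a function of the array for large $n$.

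Group consecutive rows into bands of duration $\epsilon$. There are then $N\lesssim\epsilon^{-5/3}$ boxes, a number which depends on neither $m$ nor $n$. Apply Proposition \ref{p:array} to $H=F_n$, and let $n\to\infty$. We use \eqref{e:lsc} on the left side, \eqref{e:box} for the boxes, and \eqref{e:strip}, with $2^{-m}$ in place of $\epsilon$, for the rows. The result is
\[
V_m(F)\lesssim\epsilon^{-5/3}\big(\epsilon^{13/15}\big)^2+\epsilon^{-5/3}\Big(2^m\big(m^C2^{-m/3}\big)^6\Big)^{1/3}
=\epsilon^{1/15}+\epsilon^{-5/3}m^{2C}2^{-m/3}.
\]
For fixed $\epsilon$, the last term vanishes as $m\to\infty$. Hence $\limsup_mV_m(F)\le C\epsilon^{1/15}\log^C(1/\epsilon)$, and letting $\epsilon\to0$ finishes the proof.
\end{proof}

\end{document}
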